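# A THREE CONFIGURATIONS MASS FORMULA FOR BARYONS WITH PROVED ERROR BOUNDS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

*The three diquark-quark configurations of a baryon are combined without approximating the Hamiltonian. Upper and lower bounds on the baryon mass are obtained from two-body quantities, for arbitrary quark masses. The lower bound adds a positive term to the optimized Hall-Post bound. For linear confinement the resulting formula gives the three-quark energy within 0.027% for every choice of masses. It is also proved that, for Coulomb plus power-law forces, no diquark grows when any quark is made heavier.*

## 1. Introduction

Diquarks allow a baryon to be treated by two-body methods. There are, however, three ways of choosing the diquark, and they lead to different masses. Carvalho and Antunes [1] proposed to superpose the three configurations, with coefficients given by powers of ratios of radii, and to identify the mass with the resulting mean. Their coefficients are not derived from the Hamiltonian, and the error is not controlled. Pointlike diquarks are now known to underestimate the three-quark energy [2]. Finite-size corrections reduce the discrepancy in the cases tested [3], but give no error bound.

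Rigorous relations between three-body and two-body energies go back to Hall and Post [4]. For unequal masses, the best one that we know is the optimized lower bound of Basdevant, Martin, Richard and Wu [5], reviewed in [6]. Van Neck, Dewulf and Waroquier [7] improved the Hall-Post bound by using the pair wave function. They treated identical particles and left unequal masses open.

In this paper we improve the optimized bound for arbitrary masses. A wave function cannot factorize in all three configurations unless it is gaussian, and we bound from below the energy that this obstruction costs. The general result, which includes scalar and vectorial diquarks, is eq. (14).

For linear confinement the result takes the explicit form (27). For all masses, this interval is more than five times narrower than the one between the optimized bound and the best gaussian. At equal masses its lower end also exceeds the bound of [7]. The last section proves, for the exact ground state, the dependence of diquark size on the quark masses that underlies [1].

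These are statements about the nonrelativistic quark Hamiltonian, and no new fit to experiment is made. For a given set of masses, a numerical three-body calculation can be more precise than (27).

## 2. Kinematics of the three configurations

Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. The quarks have masses $m_i$, positions $\vec r_i$ and momenta $\vec P_i$, with $\sum\vec P_i=0$. We introduce positive parameters $t_i$ and put $s_i=t_j+t_k$ and $S=t_1t_2+t_2t_3+t_3t_1$. The coordinates of the configuration $i(jk)$ are

$$\vec\rho_i=\vec r_j-\vec r_k,\qquad \vec\lambda_i=\vec r_i-\frac{t_k\vec r_j+t_j\vec r_k}{s_i}.\tag{1}$$

They are the Jacobi coordinates for auxiliary masses $1/t_i$. The momentum conjugate to $\vec\rho_i$ is

$$\vec p_i=(t_j\vec P_j-t_k\vec P_k)/s_i.\tag{2}$$

The vectors $\vec L_i=s_i\vec p_i$ sum to zero and satisfy $S\vec P_i=t_k\vec L_k-t_j\vec L_j$. Squaring gives $S^2P_i^2=s_i\sum_lt_lL_l^2-SL_i^2$. The kinetic energy is therefore

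$$T=\sum_ia_i\,p_i^2,\qquad a_i=\frac{s_i^2}{2S^2}\Big(t_i\sum_l\frac{s_l}{m_l}-\frac S{m_i}\Big).\tag{3}$$

We use only parameters for which all $a_i>0$. One such choice is $t_i=1/m_i$.

Define

$$\vec y_i=\frac{\vec\rho_i}{\sqrt{s_i}},\qquad \vec z_i=\sqrt{\frac{s_i}S}\,\vec\lambda_i,\qquad \Gamma=\gamma(y_i)\gamma(z_i),\qquad\gamma(y)=(2\pi)^{-3/4}e^{-y^2/4}.\tag{4}$$

The three pairs $(\vec y_i,\vec z_i)$ correspond to three orthonormal frames of one plane, so $\Gamma$ does not depend on $i$. The unit vectors $u_i$ of the $y_i$ axes obey $u_j\cdot u_k=-t_i/\sqrt{s_js_k}=-\cos\theta_i$. Here the $\theta_i$ are the angles of the acute triangle with sides $\sqrt{s_i}$.

Take $\Gamma$ as an oscillator vacuum. Let $N$ count all quanta and $N_i$ those of $\vec y_i$. Let $\Pi_0$ and $Q_i$ project on $N=0$ and $N_i=0$, respectively.

The matrix $\sum u_iu_i^T$ has trace 3 and determinant $\sum\sin^2\theta_i=2+2\prod\cos\theta_i>2$, so both its eigenvalues exceed 1. Also, $1-Q_i\ge N_i/N$ on each shell with $N\geq1$. Hence

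$$\sum_iN_i\ge N,\qquad \sum_i(1-Q_i)\ge1-\Pi_0.\tag{5}$$

## 3. Potentials and configuration weights

The pair $(jk)$ interacts through a central potential $V_i^J(\rho_i)$, which may depend on its spin $J=0,1$. We assume that $V_i^J$ is continuous for $\rho>0$, tends to infinity with $\rho$, and is $O(\rho^{-b})$ at the origin for some $b<2$. A contact spin-spin term must thus be smeared.

With $\mathcal P_i^J$ the spin projectors, eq. (3) gives exactly

$$H=\sum_{i,J}h_i^J\,\mathcal P_i^J,\qquad h_i^J=a_ip_i^2+V_i^J(\rho_i).\tag{6}$$

The baryon mass is $m_1+m_2+m_3+E$, where $E$ is the lowest eigenvalue of $H$ at the chosen total quark spin.

Let $e_i^J$ and $\phi_i^J$ be the lowest energy and normalized wave function of $h_i^J$. Then

$$H=\mathcal E+\sum_iD_i,\qquad \mathcal E=\sum_{i,J}e_i^J\mathcal P_i^J,\qquad D_i=\sum_J(h_i^J-e_i^J)\mathcal P_i^J\ge0.\tag{7}$$

For total spin 1/2, $\mathcal E$ is a $2\times2$ matrix. If $\zeta$ is its lowest normalized eigenvector,

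$$E\ge E_0=\sum_{i,J}\|\mathcal P_i^J\zeta\|^2e_i^J .\tag{8}$$

For spin-independent forces, the optimized bound $E_{\rm opt}$ of [5] is the best such sum over all momenta conjugate to the $\vec\rho_i$. The optimal momenta obey a product condition ([6], eq. (44)), whose positive solutions are those of (2).

The pointlike diquark approximation is a decomposition of the same kind. Suppose that all pairs have the potential $V$, so that the quark-diquark potential is $2V$. Give half of the quark-diquark kinetic energy to each of the pairs $(ij)$ and $(ik)$. The three ground energies then add up to the pointlike energy of the configuration $i(jk)$. Consequently no weighted mean of pointlike energies can exceed $E_{\rm opt}$.

For $V_i^J=K\rho^\nu$, with $K,\nu>0$, the best parameters can be found directly. The energy of $\Gamma$ is

$$E_G=\frac3{8S}\sum_i\frac{s_i}{m_i}+K\langle y^\nu\rangle\sum_is_i^{\nu/2}.\tag{9}$$

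Consider it on all triangles with sides $\sqrt{s_i}$. It diverges when the triangle degenerates or becomes large, so it has a minimum. Since $\partial S/\partial s_i=t_i$, stationarity gives $a_i=\frac23\nu K\langle y^\nu\rangle s_i^{1+\nu/2}$. Thus $a_i>0$, and then $t_i>0$ by (3).

For a triangle of this shape, the three diquark Hamiltonians are multiples of a single operator:

$$H=\sum_iw_i\,h(\vec y_i),\qquad h=-\sigma^2\nabla_y^2+(y/\sigma)^\nu,\qquad w_i=(K^2a_i^\nu)^{1/(\nu+2)}\propto s_i^{\nu/2}.\tag{10}$$

A common rescaling of the $t_i$ gives $\sigma$ any desired value, without changing $w_i$ or $\theta_i$.

Put $W=\sum w_i$. Let $e$ be the lowest eigenvalue of $h$, and $g$ its best gaussian estimate. Then

$$E_{\rm opt}=We\le E\le Wg=\min E_G.\tag{11}$$

Only the first equality needs comment. Any other decomposition gives a bound $e\sum w_i'$. In the state $\Gamma$ each $\vec\rho_i$ is gaussian, so the uncertainty relation gives $E_G\ge g\sum w_i'$. Hence $\sum w_i'\le W$.

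## 4. The baryon wave function and mass

We return to the general potentials of (6). Let $\Pi$ project on the ten spatial states with zero orbital angular momentum and $N\le4$, leaving the spin free. For $\chi$ in its range, define

$$q_i^+(\chi)=\langle\chi|D_i|\chi\rangle,\qquad q_i^-(\chi)=\inf_{\Pi\Psi=\chi}\langle\Psi|D_i|\Psi\rangle.\tag{12}$$

The second form is an inner projection, or shorted operator [8]. Both are two-body quantities, because $D_i$ does not act on $\vec z_i$ and $\Pi$ preserves the oscillator multiplets of $\vec z_i$. Put

$$\kappa_\pm=\min_{\|\Pi_0\chi\|=1}\Big[\langle\chi|\mathcal E-E_0|\chi\rangle+\sum_iq_i^\pm(\chi)\Big].\tag{13}$$

The minimizer for $\kappa_+$ is our baryon wave function. For identical quarks one takes equal $t_i$ and restricts $\chi$ to the required symmetry.

Let $\Delta$ be the smallest excitation energy of the $h_i^J$. Put $\varepsilon_i^2=\max_J(1-\langle\gamma|\phi_i^J\rangle^2)$ and $\varepsilon^2=\sum\varepsilon_i^2$. Then, **for all masses and every $\kappa$ with $0\le\kappa\le\kappa_-$,**

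$$E_0+\kappa\Big[1-\big(\varepsilon+\sqrt{\kappa/\Delta}\,\big)^2\Big]\le E\le E_0+\kappa_+ .\tag{14}$$

The upper bound is variational, since $\|\chi\|\ge1$ and $H\ge E_0$.

For the lower bound, let $\Psi$ be the normalized ground state. Taking $\chi=\Pi\Psi$ in (12) gives $E-E_0\ge\kappa\|\Pi_0\Psi\|^2$. Let $R_i$ project on the null space of $D_i$. Then $\|R_i-Q_i\|\le\varepsilon_i$ and $D_i\ge\Delta(1-R_i)$. By (5) and the triangle inequality,

$$\|(1-\Pi_0)\Psi\|\le\Big(\sum_i\|(1-Q_i)\Psi\|^2\Big)^{1/2}\le\varepsilon+\sqrt{(E-E_0)/\Delta}.\tag{15}$$

If $E-E_0\ge\kappa$, there is nothing to prove. Otherwise (15) shows that $\|\Pi_0\Psi\|^2$ is at least the bracket in (14), which completes the proof.

We next determine when $\kappa_->0$, for spin-independent forces. Denote by $c_0,c_1,c_2,\dots$ the components of a diquark wave function on the oscillator states

$$|1S\rangle=\gamma,\qquad|2S\rangle=\frac{y^2-3}{\sqrt6}\gamma,\qquad|3S\rangle=\frac{y^4-10y^2+15}{\sqrt{120}}\gamma,\ \dots$$

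If $\kappa_-=0$, the gap $\Delta$ forces the minimizer to be the projection of a product $\phi_i(y_i)\psi_i(z_i)$, for each $i$. Consider $\ln\langle\Gamma|e^{\alpha A_y+\beta A_z}|\chi\rangle$, where $A_y,A_z$ are annihilation operators along a fixed space direction. Its quartic part has the form $\mu_i\alpha^4+\mu_i'\beta^4$ in each frame.

This quartic is even about each axis $u_i$. It is thus invariant under rotation by twice the largest angle $\theta_i$, which lies in $[60^\circ,90^\circ)$. Its second and fourth harmonics must then vanish, so $\mu_i=\mu_i'=0$. Since $\mu_i$ is the quartic coefficient of $\ln(c_0+c_1\alpha^2/\sqrt6+c_2\alpha^4/\sqrt{120})$, all three diquarks satisfy

$$c_0c_2=\sqrt{5/6}\;c_1^2 .\tag{16}$$

This argument is a finite-order form of Kac's characterization of the gaussian [9]. Taking $\kappa$ small, we conclude that (14) strictly improves (8) whenever $\varepsilon<1$ and one diquark violates (16).

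For the power laws (10), the lower bound reduces to five variables. Let $\phi$ be the ground state of $h$. Choose $\sigma$ so that $c_1=0$, which happens at a maximum of $c_0$, and put $\eta=c_2/c_0$.

For a unit vector $u$ with components $(\alpha,\beta)$ in frame $i$, write

$$|u\rangle=\frac{\big[(\alpha\vec A_y^\dagger+\beta\vec A_z^\dagger)^2\big]^2}{\sqrt{120}}\,\Gamma=\sum_{n=0}^4\binom4n^{1/2}\alpha^n\beta^{4-n}|i,n\rangle.\tag{17}$$

Since $\langle u|u'\rangle=(u\cdot u')^4$, the five states $|i,n\rangle$ are orthonormal. The amplitudes $f_{in}=\langle i,n|\Psi\rangle$ are the coefficients, in the three frames, of a single quartic

$$F=\sum_n\binom4n^{1/2}f_{in}\,\alpha^n\beta^{4-n}.$$

For $n=0,1,3,4$ the diquark in $|i,n\rangle$ is in the oscillator state $1S,1P,2P,3S$, respectively. The state $|i,2\rangle$ has overlap $\sqrt5/3$ with $|2S\rangle|2S\rangle$. Its diquark is therefore $2S$ with probability 5/9 and $1D$ with probability 4/9.

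The accompanying states of $\vec z_i$ are mutually orthogonal, so their contributions to $\langle D_i\rangle$ add. To each we apply the Schwarz inequality

$$|\langle v|f\rangle|^2\le\mathcal R(v)\,\langle f|h-e|f\rangle,\qquad \mathcal R(v)=\langle v|(h-e)^{-1}|v\rangle,\quad v\perp\phi.\tag{18}$$

For $n=4$ we use $v_4=|3S\rangle-\eta|1S\rangle$. Choose positive constants $d_n$ such that

$$\frac1{d_1}\ge\mathcal R(1P),\quad\frac1{d_2}\ge\frac59\mathcal R(2S)+\frac49\mathcal R(1D),\quad\frac1{d_3}\ge\mathcal R(2P),\quad\frac1{d_4}\ge\mathcal R(v_4).\tag{19}$$

For real $\Psi$ with $\langle\Gamma|\Psi\rangle=1$, we obtain $\langle D_i\rangle\ge w_i[d_4(f_{i4}-\eta)^2+\sum_{n=1}^3d_nf_{in}^2]$. Therefore $\kappa_-\ge\eta^2\Phi$, where

$$\Phi=\min_F\sum_iw_i\Big[d_4(f_{i4}-1)^2+\sum_{n=1}^3d_nf_{in}^2\Big].\tag{20}$$

The minimum is found from five linear equations. It is strictly positive, since zero would require $F=\alpha^4+f_{i0}\beta^4$ in every frame, which was excluded above.

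## 5. Baryon masses for linear confinement

For $\nu=1$ the weights $w_i$ are proportional to the sides of the triangle, and $g=3(3/2\pi)^{1/3}=2.344778$. Minimizing (9) over the scale gives

$$W^3=K^2\min\ \frac{(\sum_i\sqrt{s_i})^2}{2S}\sum_i\frac{s_i}{m_i}.\tag{21}$$

Our only numerical inputs are six tabulated levels of $-\nabla^2+r$ [10]. The first three S levels, given by the Airy zeros, are $e=2.33810741$, $4.087949$ and $5.520560$. Rounded down, the first two P levels are $3.3612$ and $4.8844$, and the first D level is $4.2481$.

Everything else follows from the moments of $\gamma^2$, which are $M_0=1$, $M_1=\sqrt{8/\pi}$ and $M_{n+2}=(n+3)M_n$. In an oscillator state with $n$ quanta,

$$\langle h\rangle=\sigma^2(2n+3)/4+\ell M_1/\sigma,$$

with $\ell=1,\frac43,\frac32,\frac85,\frac{26}{15},\frac{15}8$ for $1S,1P,2S,1D,2P,3S$. We work in the interval $|\ln(\sigma/\sigma_0)|\le0.0018$, with $\sigma_0=1.015$.

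At $\sigma_0$ we approximate $\phi$ by $Y\gamma$, where

$$Y=1-0.1227y^2+0.0703y^3-0.015y^4+0.0015y^5.\tag{22}$$

Averaging with $\gamma^2$ gives $\langle Y^2\rangle=0.835186$ and

$$\langle Y\gamma|h-e|Y\gamma\rangle=\sigma_0^2\langle Y'^2\rangle+\Big\langle Y^2\Big[\sigma_0^2\Big(\frac32-\frac{y^2}4\Big)+\frac y{\sigma_0}-e\Big]\Big\rangle=0.00638326-0.00638245 .$$

The normalized function thus has $\langle h-e\rangle<10^{-6}$. By Eckart's inequality [11], its angle with $\phi$ has squared sine below $10^{-6}/1.7498$, so the angle is less than $0.00076$. Its first three components are $0.999117$, $-0.00124$ and $0.040745$. Hence $\varepsilon_i\le0.0428$ and $|c_1|\le0.002$ at $\sigma_0$.

Dilations are generated by $(\vec A^2-\vec A^{\dagger2})/2$, so the derivatives with respect to $\ln\sigma$ are

$$2c_0'=-\sqrt6\,c_1,\qquad2c_1'=\sqrt6\,c_0-\sqrt{20}\,c_2,\qquad2c_2'=\sqrt{20}\,c_1-\sqrt{42}\,c_3.\tag{23}$$

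Throughout the interval, these give $\varepsilon_i\le0.0451$ and $c_1'>1.12$. Therefore $c_1$ vanishes at some $\sigma_*$ in the interval. On the way from $\sigma_0$ to $\sigma_*$ the component $c_0$ increases, so $\varepsilon_i\le0.0428$ there.

We now bound the quantities in (19). Let $\phi_1$ be the first excited S state, and let $\omega_1=1.749842$ and $\omega_2=3.182452$ be the S-wave excitation energies. Let $\delta$ be the probability that $\phi_1$ lies outside the span of $|1S\rangle$ and $|2S\rangle$.

The trace of $h-e$ on this span is at most $1.83204$ and at least $(1-\delta)\omega_1+\delta\omega_2$. Thus $\delta\le0.0574$, and $|\langle\phi_1|v_4\rangle|\le\sqrt\delta+|\eta|\varepsilon_i\le0.2418$. It follows that

$$\mathcal R(v_4)\le\frac{1.0022}{\omega_2}+0.2418^2\Big(\frac1{\omega_1}-\frac1{\omega_2}\Big)<0.33 .$$

Similarly, $\langle1P|h-e|1P\rangle\le1.0468$ shows that the lowest P state has probability below $0.016$ outside $|1P\rangle$. Hence $\mathcal R(2P)\le0.016/1.023+0.984/2.546$. For $1P$, $2S$ and $1D$ we use the lowest excitation energy in each wave. At $\sigma_*$ we may therefore take

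$$d_1=1.02,\qquad d_2=1.817,\qquad d_3=2.48,\qquad d_4=3.03.\tag{24}$$

To bound $\eta$, apply (18) at $\sigma_0$ to $v_4$ and the normalized function $Y\gamma$. This gives $|0.040745-0.999117\eta|<0.00058$, so $c_2>0.04015$ at $\sigma_0$. As long as $c_2\ge0.04$, eq. (23) gives $|c_2'|\le3.94\,(0.0428^2-0.04^2)^{1/2}<0.061$. Thus $c_2$ changes by at most $0.00011$ before $\sigma_*$ is reached, and $\eta>0.04$ there.

Two estimates of $\Phi$ hold for all masses:

$$\Phi\le\frac{2d_2d_4}{3d_4+2d_2}\,W<0.866\,W,\qquad\Phi\le5.39\min_iw_i.\tag{25}$$

The first follows from the best multiple of $F=(\alpha^2+\beta^2)^2$. By symmetry, it is an equality for equal masses.

For the second, take $F=\alpha^4+\beta^4$ in frame $i$, where its bracket in (20) vanishes. In a frame rotated by $\theta$, put $x=\sin^22\theta$. The bracket there is

$$(d_4/4+3d_2/2)x^2+(d_1+d_3)x(1-x)\le3.5x\le5.39\cos\theta .$$

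The triangle identity $w_j\cos\theta_k+w_k\cos\theta_j=w_i$ gives the estimate.

We can now use (14) with $\kappa=0.0016\,\Phi$, $\Delta\ge1.023\min w_i$ and $\varepsilon\le0.0428\sqrt3$. By (25) its bracket exceeds $0.972$, so $E-We\ge0.001555\,\Phi$.

For the upper bound take $\sigma=\sigma_0$, and let $F$ be the minimizer of (20). We use the wave function

$$\chi=\Gamma+\eta_0\sum_nf_{in}|i,n\rangle,\tag{26}$$

which is the same in all three configurations. The elements $b_n=\langle i,n|h-e|i,n\rangle$ are listed in Table [1]. The only off-diagonal element is $\langle3S|h|1S\rangle=-M_1/(\sigma_0\sqrt{120})=-0.14352$. With $\eta_0=0.14352/b_4=0.041686$,

$$\langle\chi|D_i|\chi\rangle=w_i\Big[b_0-\eta_0^2b_4+\eta_0^2\Big(b_4(f_{i4}-1)^2+\sum_{n=0}^3b_nf_{in}^2\Big)\Big].$$

Here $b_0-\eta_0^2b_4<0.000766$, and $b_n\le1.137d_n$ for $n\ge1$. For the term $n=0$ we use the first inequality of (5), together with $d_n\ge3.03\,n/4$ and (25):

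$$f_{i0}^2\le\sum_{l,n}\frac n4f_{ln}^2\le\big(\sqrt3+\sqrt{5.39/3.03}\,\big)^2<9.4 .$$

Summing over $i$ and using $\|\chi\|\ge1$, we find that, **for all quark masses,**

$$\boxed{\,We+0.001555\,\Phi\ \le\ E\ \le\ W(e+0.00088)+0.00198\,\Phi\,}\tag{27}$$

with $W$ given by (21), and $\Phi>0$ by (20) and (24).

Both ends lie strictly inside the interval (11), whose width is $0.00667W$. By (25), the width of (27) is less than $0.00125W$. Its midpoint therefore differs from $E$ by less than $0.027\%$.

Table [2] gives three examples. For equal unit masses and $K=1$ the lower bound is $6.1311$. The values quoted in [6] are $6.1276$ for the optimized bound, $6.1309$ for the bound of [7], and $6.1323$ for the numerical solution.

## 6. Diquark dimensions and quark masses

Consider spin-independent potentials $V_i=-B_i/\rho+K_i\rho^\nu$, with fixed $B_i\ge0$, $K_i>0$ and $0<\nu\le2$. Up to an additive constant, they include the central potential of [1] and the Cornell potential.

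We show that, in the exact ground state, the probability of $\rho_i<R$ is a nondecreasing function of each of the three masses, for every $R$. We also show that, for $m_1'\ge m_1$ and $m_2'\ge m_2$,

$$E(m_1',m_2',m_3)+E(m_1,m_2,m_3)\le E(m_1',m_2,m_3)+E(m_1,m_2',m_3).\tag{28}$$

For flavour-independent forces, the case $m_1=m_2$, $m_1'=m_2'$ is Lieb's inequality [12]. Another special case appears without proof in [13], eq. (33), where it is printed with the opposite sign. Our method, which combines gaussian mixtures with the FKG inequality, comes from the theory of random surfaces [14].

Replace $1/\rho$ by $(\rho^2+r_0^2)^{-1/2}$. Then $dV_i/d(\rho^2)$ is completely monotone in $\rho^2$. By Bernstein's theorem, $e^{-\tau V_i}=\int e^{-\xi\rho^2/2}d\mu_i(\xi)$, with a finite positive measure on $\xi\ge0$.

For a fixed $\Gamma$, put $\Psi_L=(e^{-\tau T}e^{-\tau\sum V_i})^L\Gamma$. Its squared norm is a mixture of gaussian integrals with exponent $-\frac12\sum_a\xi_a\vec x_a^{\,2}$. Each $\vec x_a$ is a difference of two positions, and the kinetic links have $\xi_a=m_i/\tau$.

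Integrate over the positions, with the common translation removed. The potential variables $\xi_a$ are then distributed by a product measure times $\mathcal D^{-3/2}$, where $\mathcal D$ is the determinant of the quadratic form. For one Cartesian component,

$$\frac{\partial\langle x_b^2\rangle}{\partial\xi_a}=-\langle x_ax_b\rangle^2\le0,\qquad\frac{\partial^2\ln\mathcal D^{-3/2}}{\partial\xi_a\partial\xi_b}=\frac32\langle x_ax_b\rangle^2\ge0.\tag{29}$$

The FKG inequality [15] states that increasing functions are positively correlated under a density with the second property. That property also shows that raising a mass multiplies the density by an increasing function. Raising a mass therefore cannot lower the mean of any function that increases with the $\xi_a$ and the masses.

By the first relation in (29), the gaussian probability of $\rho_i<R$ at the middle time is such a function. So is $[\mathcal D(m_1)/\mathcal D(m_1')]^{3/2}$, regarded as a function of the potential variables and $m_2$. Its mean is $\|\Psi_L(m_1')\|^2/\|\Psi_L(m_1)\|^2$, up to a factor independent of $m_2$.

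Now let $\tau\to0$ at fixed $L\tau$, then $L\tau\to\infty$, and finally $r_0\to0$. The normalized $\Psi_L$ tends to the unique positive ground state, and $-\ln\|\Psi_L\|^2/(2L\tau)$ tends to $E$. Both statements follow.

The same expansion for two bodies shows that each $\phi_i$ is completely monotone in $\rho^2$, and hence a positive mixture of gaussians. Its generating function $\langle\gamma|e^{\alpha A_y}|\phi_i\rangle$ is then a mixture of functions $e^{b\alpha^2}$. The quartic coefficient of its logarithm is half the variance of $b$, so (16) fails unless the potential is harmonic. For the central potential of [1] and for the Cornell potential, (14) thus strictly improves (8) whenever $\varepsilon<1$.

**Table [1]** - Diagonal elements at $\sigma_0$ and the constants of eq. (24).

| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $b_n$ | 0.006748 | 1.04592 | 1.89294 | 2.70502 | 3.44286 |
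| $d_n$ | - | 1.02 | 1.817 | 2.48 | 3.03 |

**Table [2]** - Energies for $V=\rho$ and masses $(1,1,m_3)$. By (21), $c=\cos\theta_1$ solves $(1+c)(1-c)^2=(1+2/m_3)c^3$, and $W^3=(1+c)^2/c^2+(1+2/m_3)(1+c)/(1-c)$.

| | $m_3=1$ | $m_3=5$ | $m_3=0.2$ |
|---|---|---|---|
| $c$ | 0.5 | 0.582164 | 0.367692 |
| $W$ | 2.620741 | 2.332325 | 3.351001 |
| $\Phi/W$ | 0.86537 | 0.8423 | 0.7703 |
| Highest pointlike configuration | 5.7102 | 5.0732 | 7.5380 |
| Optimized bound [5] | 6.1276 | 5.4532 | 7.8350 |
| **Lower bound (27)** | **6.1311** | **5.4562** | **7.8390** |
| Numerical value quoted in [6] | 6.1323 | 5.457 | - |
| **Upper bound (27)** | **6.1344** | **5.4592** | **7.8431** |
| Best gaussian | 6.1451 | 5.4688 | 7.8574 |
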